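\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\WS}{\Stab_{\Gamma_{\bullet}}(\dD_X)}
\newcommand{\WSo}{\Stab^{\circ}_{\Gamma_{\bullet}}(\dD_X)}
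\newcommand{\tO}{\widetilde{\Omega}_X}
\newcommand{\Pn}{\Pi_{\mathrm{n}}}

\title{\bf Weak stability conditions around the conifold point and the movable cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Calabi-Yau 3-fold of Picard number one, Toda described a connected component of a space of weak stability conditions on D0-D2-D6 bound states, which models a neighborhood of the conifold point. We determine this component for every smooth projective Calabi-Yau 3-fold. It is the product of $\CC^2$ with a Galois covering of an explicit domain. The domain is obtained from the complexified movable cone by removing a hyperplane and two slits for each curve class with non-zero genus zero Gopakumar-Vafa invariant. The slits are caused by special line bundles on curves of large genus. For 3-folds without flops, the same line bundles determine the corresponding component of Bridgeland stability conditions, and show that the Seidel-Thomas twist does not preserve it.
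\end{abstract}

\section{Introduction}
\subsection{Motivation}
Throughout, $X$ is a smooth complex projective 3-fold with $K_X\cong \oO_X$ and $H^1(X,\oO_X)=0$. Ideal sheaves of curves and stable pairs on $X$ belong to the category of \textit{D0-D2-D6 bound states}
\begin{align*}
\dD_X=\langle \oO_X,\Coh_{\le 1}(X)\rangle_{\mathrm{tr}}\subset D^b(\Coh(X)).
\end{align*}
Chern characters of its objects lie in a lattice $\Gamma$, which we filter by
\begin{align*}
\Gamma_0=H^0\subset \Gamma_1=\Gamma=H^0\oplus H_2\oplus H_0 .
\end{align*}
The weak stability conditions attached to this filtration form a complex manifold $\WS$. They give $\oO_X$ an infinitesimally small mass, as is expected near the conifold point of the stringy K\"ahler moduli space. Toda~\cite{Toda} constructed a connected component $\WSo$ preserved by the Seidel-Thomas twist $\Phi_{\oO_X}$~\cite{ST}. Assuming $H^2(X,\ZZ)\cong\ZZ$, he proved~\cite[Theorem~1.2]{Toda} that
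\begin{align}\label{toda}
\WSo\cong \CC\times\widetilde{\mathrm{GL}}_{+}(2,\RR),\quad
\langle\Phi_{\oO_X}\rangle\backslash\WSo/\CC\cong\CC^{\ast}\times\mathbb{H}^{\circ},
\end{align}
where $\mathbb{H}^{\circ}$ is the upper half plane.

Under this assumption the origin is the only boundary point of the ample cone. In general the boundary contains flopping walls, divisorial walls, fibrations and irrational points, and one has to decide where it can be crossed.
\begin{question}\label{quest}
What is $\WSo$ for an arbitrary $X$?
\end{question}

\subsection{Weak stability conditions in arbitrary Picard number}
Let $M(X)\subset H^2(X,\RR)$ be the interior of the movable cone. For $0\neq\beta\in H_2$, let $n_\beta$ be the genus zero Gopakumar-Vafa invariant, defined from Gromov-Witten invariants by $\mathrm{GW}_{0,\beta}=\sum_{k|\beta}n_{\beta/k}/k^3$. We put
\begin{align}\label{Omega}
\Omega_X=\left\{u\in H^2(X,\CC):
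\begin{array}{l}\Imm u\in M(X),\mbox{ and whenever }n_\beta\neq0,\\
u\cdot\beta\notin(-\infty,-1]\cup\{0\}\cup[1,\infty)\end{array}\right\}.
\end{align}
Let $G_X$ be the group of autoequivalences of $D^b(\Coh(X))$ obtained by composing Bridgeland's flop functors and their inverses along closed chains of flops (see Subsection~\ref{sub:per}). Our main result answers Question~\ref{quest}.

\begin{thm}\label{intro:main}\emph{\bf [Theorem~\ref{thm:cov}, Theorem~\ref{thm:main}]}
For every $X$, the set $\Omega_X$ is open, and there are a connected Galois covering $\tO\to\Omega_X$ with Galois group $G_X$ and an isomorphism of complex manifolds
\begin{align*}
\WSo\cong\CC\times\CC\times\tO .
\end{align*}
The usual $\CC$-action translates the first factor, $\Phi_{\oO_X}$ translates the second factor by $2$, and $G_X$ acts on the third. In particular,
\begin{align*}
(\langle\Phi_{\oO_X}\rangle\times G_X)\backslash\WSo/\CC\cong\CC^{\ast}\times\Omega_X .
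\end{align*}
\end{thm}

If $X$ has no flops, then $G_X$ is trivial and $\Omega_X$ is the complexified ample cone $A(X)_{\CC}$. In Picard number one this is $\mathbb{H}^{\circ}$, and we recover (\ref{toda}).

The slits in (\ref{Omega}) are the new feature. For sheaves supported on the exceptional locus of a flop, normalized stability conditions cover the complement of the affine hyperplanes $u\cdot\beta\in\ZZ$ (see~\cite{Tsmall}, \cite{HW}, \cite{NW}). Thus the wall of a $(-1,-1)$-curve $C$ can be crossed at every $B$-field with $B\cdot C\notin\ZZ$. In $\WSo$ it can be crossed only when $0<|B\cdot C|<1$. The obstruction is global. Copies of $\oO_X$ bind $\oO_C$ to a special line bundle on a curve \textit{disjoint} from $C$. As the genus of this curve grows, the bound states violate the support property along the slits.

\subsection{Bridgeland stability conditions}
One may ask whether the loop around the conifold point also exists in the space $\Stab(\dD_X)$ of Bridgeland stability conditions with support property on $\Gamma$. For quintic 3-folds, and more generally in the absence of flops, it does not.

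\begin{thm}\label{intro:Br}\emph{\bf [Theorem~\ref{thm:Br}]}
Suppose that $X$ has no flops. The component of $\Stab(\dD_X)$ containing the standard stability conditions is isomorphic to $\CC\times\mathbb{H}^{\circ}\times A(X)_{\CC}$. Its translates by the powers of $\Phi_{\oO_X}$ are pairwise distinct.
\end{thm}

In Section~\ref{sec:ex} we show that two natural strengthenings of Theorem~\ref{intro:main} are false. The covering $\tO$ need not be universal. Also $\WS$ need not be a union of translates of $\WSo$, even for a general quintic. We do not classify the other components, and we do not treat $\Stab(\dD_X)$ in the presence of flops.

\subsection{Relation to existing works}
The closest result is (\ref{toda}). We know of no earlier description of $\WSo$ in higher Picard number. The perverse hearts on $\dD_X$ used below were introduced by Toda~\cite{T2}, who joined two large volume limits across one flop using a different filtration of $\Gamma$. The method of tiling a component by translates of one region is due to Bridgeland~\cite{BrK3}, and was applied to local flops by Toda~\cite{Tsmall} and Hirano-Wemyss~\cite{HW}. The relation between their hyperplanes and Gopakumar-Vafa invariants was observed by Nabijou-Wemyss~\cite{NW}.

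The idea that massless objects decouple from the others, which underlies Lemma~\ref{flow}, appears for degenerations of Bridgeland stability in~\cite{BPPW}. Feyzbakhsh-Novik~\cite{FN} showed that Brill-Noether theory controls a region of stability conditions for coherent systems on a fixed curve. Our obstruction is of a similar nature, but involves curves of unbounded genus in $X$.

On the whole derived category, Bridgeland stability conditions are now known to exist~\cite{Li}, and their space can be disconnected for quintic 3-folds~\cite{Nor}, \cite{OY}. These results concern a different space and are not used here.

\subsection{Notation and convention}
We write $H^i$ and $H_i$ for the integral (co)homology of $X$ modulo torsion. The category $\Coh_{\le1}(X)$ consists of the sheaves of dimension at most one. The symbols $\langle\ \rangle_{\mathrm{tr}}$ and $\langle\ \rangle_{\mathrm{ex}}$ denote triangulated closure and extension closure. A \textit{heart} is the heart of a bounded t-structure. We fix a very ample divisor $H$ on $X$ and a norm on $(\Gamma/\Gamma_0)\otimes\RR$. Elements of $H^2(X,\CC)$ are written $u=B+i\omega$. For $E\in\dD_X$ we put
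\begin{align*}
[E]=\mathrm{ch}_2(E),\quad v(E)=([E],\chi(E))\in\Gamma/\Gamma_0,\quad
\theta_B(E)=\chi(E)-B\cdot[E].
\end{align*}
Note that $\chi(E)=\mathrm{ch}_3(E)$. We call $E$ \textit{light} if $v(E)=0$, and \textit{heavy} otherwise.

\section{Weak stability conditions and flops}
In this section we collect the known results that we use, and construct weak stability conditions over the points of $\Omega_X$.

\subsection{Weak stability conditions on $\dD_X$}
Let $Z=(Z_0,Z_1)$ be a pair of homomorphisms $Z_0\colon\Gamma_0\to\CC$ and $Z_1\colon\Gamma/\Gamma_0\to\CC$. We write $Z_1(E)=Z_1(v(E))$. We put $Z(E)=Z_1(E)$ if $E$ is heavy, and $Z(E)=Z_0(\rk E)$ if $E$ is light.

A point of $\WS$ is a pair $\sigma=(Z,\pP)$, where $\pP$ is a locally finite slicing~\cite{Br} and $Z(E)\in\RR_{>0}e^{i\pi\phi}$ for $0\neq E\in\pP(\phi)$. It is required to satisfy the \textit{support property}: for some $K>0$,
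\begin{align}\label{supp}
\lVert v(E)\rVert\le K|Z_1(E)|\quad\mbox{for all semistable }E.
\end{align}
The analogous condition on $Z_0$ is automatic, as $\Gamma_0$ has rank one. The topology comes from $Z$ and from Bridgeland's distance $d$ between slicings. Hence semistability of a given object is a closed condition. An element $\lambda\in\CC$ acts by multiplying $Z$ by $e^{-i\pi\lambda}$ and lowering phases by $\Ree\lambda$.

We use the following results of~\cite[Propositions~2.12 and 2.13, Theorem~2.15, Lemma~7.1]{T1}. They also hold for $\Stab(\dD_X)$, which is the case of the trivial filtration.
\begin{itemize}
\item[(W1)] A slicing compatible with $Z$ is equivalent to a heart $\cC=\pP((0,1])$ such that each non-zero $E\in\cC$ has a phase $\phi(E)=\frac1\pi\arg Z(E)\in(0,1]$ and a Harder-Narasimhan (HN) filtration. Here $E$ is semistable if $\phi(E')\le\phi(E/E')$ for all $0\neq E'\subsetneq E$. The phase $\phi(E)$ always lies weakly between these two numbers. HN filtrations exist if $\cC$ is noetherian and has no infinite chain $E_1\supset E_2\supset\cdots$ with $\phi(E_{j+1})>\phi(E_j/E_{j+1})$.
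\item[(W2)] The map $\Pi\colon(Z,\pP)\mapsto Z$ is a local homeomorphism.
\item[(W3)] Let $\cC'\subset\langle\cC[1],\cC\rangle_{\mathrm{ex}}$ be a tilt of $\cC$, and let $Z^t$, $t\in[0,1)$, be a continuous path. If $(Z^0,\cC')$ and $(Z^t,\cC)$ for $t>0$ are points of $\WS$, then $(Z^t,\cC)\to(Z^0,\cC')$ as $t\to 0$. In particular, families with a fixed heart are continuous.
\end{itemize}

\begin{lem}\label{local}
(i) The constant $K$ in (\ref{supp}) can be chosen uniformly near any point of $\WS$.

(ii) The set of light semistable objects is constant on each connected component.
\end{lem}
\begin{proof}
Let $\sigma=(Z,\pP)$ and $\sigma'=(Z',\pP')$ satisfy $d(\pP,\pP')<1/4$, and let $E$ be $\sigma'$-semistable. The phases of its $\sigma$-HN factors $E_j$ lie in an interval of length less than $1/2$. Hence
\begin{align*}
\lVert v(E)\rVert\le K\sum_j|Z_1(E_j)|\le\sqrt2K|Z_1(E)|.
\end{align*}
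For $Z_1'$ close to $Z_1$ this gives $\lVert v(E)\rVert\le2K|Z_1'(E)|$, proving (i).

If $E$ is light, the same inequality shows that all $E_j$ are light. Their phases are then congruent modulo $\ZZ$, so there is only one factor. Exchanging $\sigma$ and $\sigma'$ gives (ii).
\end{proof}

\subsection{The movable cone and the domain $\Omega_X$}
A \textit{model} of $X$ is a smooth projective Calabi-Yau 3-fold $X'$ with a birational map to $X$, up to isomorphism compatible with that map. By strict transform and its dual, we identify $H^2$, $H_2$ and $\Gamma$ for all models.

A \textit{small contraction} is a birational morphism $f\colon X'\to Y$ to a normal projective variety which contracts no divisor. We allow $f$ to be an isomorphism. Its irreducible exceptional curves are copies of $\PP^1$. We denote its one-dimensional scheme-theoretic fibers by $C_y$; they satisfy $\chi(\oO_{C_y})=1$ (see~\cite[Section~3.4]{VdB}). The \textit{flop} of $f$ is the small contraction $f^+\colon X^+\to Y$ from a model on which $f$-ample classes become $f^+$-antiample. We call $f$ and its flop \textit{primitive} if the exceptional curves span a single ray in $H_2\otimes\RR$.

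The following facts are standard; see~\cite[Sections~1 and 2]{Ka} and \cite{Ko}.
\begin{itemize}
\item[(M1)] A nef and big real class on a model $X'$ has the form $f^{\ast}A$, where $f\colon X'\to Y$ is a birational contraction and $A$ is an ample real class. It lies in $M(X)$ if and only if $f$ is small.
\item[(M2)] The ample cones of distinct models are disjoint. Their closures cover $M(X)$, and are locally finite in $M(X)$. Any two models are joined by a chain of primitive flops.
\end{itemize}
Since nef cones are closed and convex, (M2) has the following consequence.
\begin{itemize}
\item[(M3)] For $\omega\in M(X)$ and $B\in H^2(X,\RR)$, there is a model on which $\omega+\epsilon B$ is nef for all sufficiently small $\epsilon\ge0$.
\end{itemize}

For a small contraction $f$ and $p\in\{-1,0\}$, put $\eta=(-1)^{p+1}$ and
\begin{align*}
{}^p\Omega_f=\left\{B+i\omega:
\begin{array}{l}
\omega=f^{\ast}A\mbox{ with }A\mbox{ ample},\\
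\eta B\cdot C>0\mbox{ for all exceptional curves }C,\\
\eta B\cdot[C_y]<1\mbox{ for all fibers }C_y
\end{array}\right\}.
\end{align*}
If $f$ is the identity of $X'$, this set is $A(X')_{\CC}$.

\begin{lem}\label{union}
The set $\Omega_X$ is the union of the ${}^{-1}\Omega_f$, where $f$ runs over the small contractions of all models of $X$.
\end{lem}
\begin{proof}
We use two results on Gopakumar-Vafa invariants, which are needed only here.

First, a primitive flop preserves $n_\beta$, except that on the line spanned by the exceptional curves it exchanges $\beta$ and $-\beta$~\cite[Corollary~A.1]{LR}. So (\ref{Omega}) may be computed on any model.

Second, let $f\colon X'\to Y$ be a small contraction and let $\beta$ be an effective class with $f_{\ast}\beta=0$. Then $n_\beta(X')$ is the sum of the local invariants $n_\gamma\ge0$ of the effective cycles $\gamma$ of class $\beta$ lying in a single fiber. By~\cite[Theorem~1.2]{NW}, we have $n_\gamma\neq0$ exactly when $\gamma$ is a restricted positive root of the ADE root system of that fiber. The cycle of $C_y$ is the restriction of the highest root. Hence $n_{[C_y]}(X')\neq0$, and if $n_\beta(X')\neq0$ then $\beta$ is the class of an effective subcycle of some $C_y$.

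Let $u\in{}^{-1}\Omega_f$ and $n_\beta(X')\neq0$. If $u\cdot\beta$ is real, then $f_{\ast}\beta=0$, so $0<u\cdot\beta\le B\cdot[C_y]<1$ for some $y$. With (M1), this gives $u\in\Omega_X$.

Conversely let $u\in\Omega_X$. Choose $X'$ and $\epsilon>0$ such that the segment from $\omega$ to $\omega+2\epsilon B$ lies in $M(X)$ and is nef on $X'$. If its midpoint were not ample, it would vanish on the class $\beta$ of a one-dimensional fiber of a small contraction. Both end points would then vanish on $\beta$. This would give $u\cdot\beta=0$ with $n_\beta(X')\neq0$, which is excluded. So $\omega+\epsilon B$ is ample. Writing $\omega=f^{\ast}A$, we see that $B$ is positive on the exceptional curves of $f$. Finally $n_{[C_y]}(X')\neq0$ forces $B\cdot[C_y]<1$.
\end{proof}

\subsection{Perverse sheaves and flop functors}\label{sub:per}
Let $f\colon X\to Y$ be a small contraction and $p\in\{-1,0\}$. We recall the following from~\cite{Brflop}, \cite{Chen} and \cite{VdB}; see also~\cite[Section~2]{T2}.
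\begin{itemize}
\item[(P1)] The heart ${}^p\Per(X/Y)\subset\langle\Coh(X)[1],\Coh(X)\rangle_{\mathrm{ex}}$ is a noetherian tilt of $\Coh(X)$. For $F$ in it, $\mathbf{R}f_{\ast}F$ is a sheaf and $\mathcal{H}^{-1}(F)$ is supported on the exceptional locus.
\item[(P2)] The subcategory ${}^p\Per_0$ of objects supported over finite subsets of $Y$ has finite length. The classes $v$ of its simple objects are $(0,1)$, $(\eta[C_y],1)$ and $(-\eta[C],0)$, where $C$ runs over the exceptional curves~\cite[Propositions~3.5.7 and 3.5.8]{VdB}.
\item[(P3)] The kernel $\oO_{X\times_YX^+}$ defines an equivalence
\begin{align*}
\Phi_f\colon D^b(\Coh(X^+))\to D^b(\Coh(X)).
\end{align*}
It takes $\oO_{X^+}$ to $\oO_X$, and ${}^0\Per(X^+/Y)$ to ${}^{-1}\Per(X/Y)$.
\end{itemize}
We put ${}^{-1}\Phi_f=\Phi_f$ and ${}^0\Phi_f=\Phi_{f^+}^{-1}$. With $q=-1-p$, the functor ${}^p\Phi_f$ takes ${}^q\Per(X^+/Y)$ to ${}^p\Per(X/Y)$.

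These functors are the identity away from the exceptional loci. So they take $\dD_{X^+}$ to $\dD_X$, and preserve ranks and first Chern classes. They also preserve Euler pairings, and $\chi(L,F)=\chi(F)-c_1(L)\cdot[F]$ whenever $\rk L=1$ and $F$ is supported in dimension at most one. Hence they induce the identity on $\Gamma$.

By (P2), the inequalities defining ${}^p\Omega_f$ say exactly that $\theta_B>0$ on the non-zero objects of ${}^p\Per_0$. It follows that
\begin{align}\label{same}
{}^p\Omega_f={}^q\Omega_{f^+}.
\end{align}

A \textit{flop equivalence} from a model $X'$ to $X$ is a composition of functors ${}^p\Phi_f$ along a chain of primitive flops joining $X'$ to $X$, with any choice of $p$ at each step. The group $G_X$ consists of the flop equivalences from the model $(X,\mathrm{id})$ to itself, up to isomorphism.

\subsection{Construction of weak stability conditions}
Let ${}^p\Per_{\le1}\subset{}^p\Per(X/Y)$ be the Serre subcategory of objects supported in dimension at most one. Following~\cite{T2}, we put
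\begin{align*}
{}^p\bB_f=\langle\oO_X,{}^p\Per_{\le1}[-1]\rangle_{\mathrm{ex}}.
\end{align*}
For $f=\mathrm{id}$ this is $\aA=\langle\oO_X,\Coh_{\le1}(X)[-1]\rangle_{\mathrm{ex}}$. For $u\in H^2(X,\CC)$ we define $Z_u$ by
\begin{align*}
Z_{u,0}(r)=ri,\quad Z_{u,1}(\beta,n)=n-u\cdot\beta .
\end{align*}
Thus $Z_{u,1}(F[-1])=-\theta_B(F)+i\omega\cdot[F]$. The next two statements are proved in Section~\ref{sec:tech}.

\begin{lem}\label{heart}
The category ${}^p\bB_f$ is a noetherian heart on $\dD_X$. Its objects of rank zero form the Serre subcategory ${}^p\Per_{\le1}[-1]$, and $\oO_X$ is a simple object.
\end{lem}

\begin{prop}\label{cons}
For $u\in{}^p\Omega_f$, the pair $(Z_u,{}^p\bB_f)$ is a point of $\WS$. The light objects of ${}^p\bB_f$ are the $\oO_X^{\oplus r}$.
\end{prop}

Let $\Sigma\subset\WS$ be the closed submanifold of \textit{normalized} weak stability conditions, meaning those with $Z=Z_u$ for some $u$. By (W2), recording $u$ gives a local homeomorphism
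\begin{align*}
\Pn\colon\Sigma\to H^2(X,\CC).
\end{align*}
By (W3), the \textit{standard region}
\begin{align*}
\uU_X=\{\sigma_u=(Z_u,\aA):u\in A(X)_{\CC}\}
\end{align*}
is open in $\Sigma$ and homeomorphic to $A(X)_{\CC}$. The component $\WSo$ of~\cite{Toda} is the one containing $\uU_X$. We define $\tO$ to be the connected component of $\Sigma$ containing $\uU_X$.

The heart ${}^p\bB_f$ is a tilt of $\aA$, and it equals ${}^p\Phi_f({}^q\bB_{f^+})$. Applying (W3) on $X$ and on $X^+$, and using (\ref{same}), we obtain
\begin{align}\label{glue}
(Z_u,{}^p\bB_f)\in\overline{\uU}_X\cap{}^p\Phi_f(\overline{\uU}_{X^+}),\quad u\in{}^p\Omega_f.
\end{align}
A \textit{chamber} is a subset $\Phi(\uU_{X'})\subset\Sigma$, where $\Phi$ is a flop equivalence from $X'$ to $X$. Each ${}^p\Omega_f$ is non-empty, since $\eta B$ may be taken small and ample. So (\ref{glue}) shows that all chambers lie in $\tO$.

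\section{The space of weak stability conditions}
We first find the boundary of $\uU_X$. We then show that the closures of the chambers cover $\tO$, and finally remove the normalization.

\subsection{Bound states with curves of large genus}
The following objects are responsible for the slits.

\begin{lem}\label{BN}
Let $I\subset\oO_X$ be the ideal sheaf of a possibly empty subscheme $C$ of dimension at most one, and let $c>0$. There is $\delta>0$ such that, for all $N\gg0$ and $m=\lfloor\delta N^2\rfloor$, there is an exact sequence in $\aA$
\begin{align*}
0\to I^{\oplus m}\to E_N\to F_N[-1]\to0
\end{align*}
with the following properties.

(i) $F_N$ is a sheaf with $[F_N]=4NH^2$ and $\chi(F_N)=\lfloor cm\rfloor$.

(ii) If a subobject $E'\subset E_N$ is not contained in $I^{\oplus m}$, then $(E_N/E')[1]$ is a sheaf of finite length.
\end{lem}
\begin{proof}
Take a general surface $S\in|H|$ and a general curve $D\in|\oO_S(4NH)|$. Then $D$ is smooth, connected and disjoint from $C$, and $K_D=\oO_D((4N+1)H)$. The line bundle $L=K_D(-NH)$ satisfies
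\begin{align*}
\chi(L)&=(4N^2+2N)H^3,\\
h^1(L)&=h^0(\oO_D(NH))\ge h^0(\oO_S(NH))=\tfrac12H^3N^2+O(N).
\end{align*}
Put $\delta=\min\{1/4,1/c\}$. For $N\gg0$ we have $m\le h^1(L)$ and $cm\le\chi(L)$. Choose an invertible subsheaf $F=F_N\subset L$ with $\chi(F)=\lfloor cm\rfloor$. Then $h^1(F)\ge h^1(L)\ge m$.

There is an exact sequence $0\to\oO_C[-1]\to I\to\oO_X\to0$ in $\aA$. Since $C\cap D=\emptyset$, Serre duality gives
\begin{align*}
\Ext^1(F[-1],I)\cong\Ext^1(F[-1],\oO_X)\cong H^1(F)^{\vee}.
\end{align*}
We define $E_N$ by linearly independent elements $e_1,\dots,e_m$ of this space.

Let $E'\subset E_N$ have non-zero image $F'[-1]$ in $F[-1]$, and put $J=E'\cap I^{\oplus m}$. As $\oO_X$ is simple, the image of $J$ in $\oO_X^{\oplus m}$ is $W\otimes\oO_X$ for a subspace $W\subset\CC^m$. The pull-back of our extension to $F'[-1]$ is induced from the extension $E'$ of $F'[-1]$ by $J$. Therefore the image of $(e_1,\dots,e_m)$ in $\CC^m\otimes H^1(F')^{\vee}$ lies in $W\otimes H^1(F')^{\vee}$.

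The sheaf $F/F'$ has finite length, so $H^1(F)^{\vee}\to H^1(F')^{\vee}$ is injective. The $e_j$ thus remain linearly independent, and $W=\CC^m$. It follows that $I^{\oplus m}/J$ has rank zero, so it is $Q[-1]$ for a sheaf $Q$. But $\Hom(I,Q[-1])=0$. Hence $J=I^{\oplus m}$ and $E_N/E'=(F/F')[-1]$.
\end{proof}

We also need a symmetry. Let $\mathbb{D}=\mathbf{R}\mathcal{H}om(-,\oO_X)$, which acts on $\Gamma$ by $(r,\beta,n)\mapsto(r,\beta,-n)$. The formulas
\begin{align}\label{dual}
Z^{\vee}(E)=-\overline{Z(\mathbb{D}E)},\quad\pP^{\vee}(\phi)=\mathbb{D}\pP(1-\phi)
\end{align}
define a continuous involution of $\WS$, and $Z_{B+i\omega}^{\vee}=Z_{-B+i\omega}$.

For $\sigma_u$, the category $\pP([0,1))$ contains $\oO_X$, the objects $\oO_x[-2]$, and $F[-1]$ for every pure one-dimensional sheaf $F$. Their duals are $\oO_X$, the objects $\oO_x[-1]$, and again all such $F[-1]$. These generate $\aA$ under extensions. So the heart $\mathbb{D}\pP([0,1))$ of $\sigma_u^{\vee}$ contains $\aA$, and hence equals it. This shows
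\begin{align}\label{dual2}
\sigma_{B+i\omega}^{\vee}=\sigma_{-B+i\omega}.
\end{align}

\subsection{The boundary of the standard region}
\begin{prop}\label{bdry}
The map $\Pn$ is injective on $\overline{\uU}_X$. For $\sigma\in\overline{\uU}_X$ and $u=\Pn(\sigma)$, the following hold.

(i) We have $\omega=f^{\ast}A$ for a small contraction $f\colon X\to Y$ and an ample class $A$.

(ii) We have $|B\cdot[C]|<1$ if $C$ is an exceptional curve or a fiber $C_y$ of $f$.

(iii) For each exceptional curve $C$, the sheaf $\oO_C(-1)$ is $\sigma$-semistable and $B\cdot C\neq0$.
\end{prop}
\begin{proof}
Take the section of $\Pn$ through $\sigma$ over a small ball around $u$. The intersection of this ball with $A(X)_{\CC}$ is convex. The section agrees with $u'\mapsto\sigma_{u'}$ at one point of the intersection, hence on all of it. Therefore
\begin{align}\label{limit}
\sigma=\lim_{\epsilon\to+0}\sigma_{u+i\epsilon H},
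\end{align}
which proves injectivity. It also follows that $B'+i\omega\in\Pn(\overline{\uU}_X)$ for all $B'$ near $B$.

(i) Let $L$ be a line bundle on an integral curve $D\subset X$. Every proper non-zero quotient of $L[-1]$ in $\aA$ has phase one. So $L$ is semistable on $\uU_X$, and hence for $\sigma$. We may choose $L$ with $|\theta_B(L)|\le1$. Then (\ref{supp}) gives a constant $K$ such that
\begin{align*}
H\cdot D\le K(1+\omega\cdot D)
\end{align*}
for all integral curves $D$.

Apply this to general complete intersections of large multiples of ample divisors, in $X$ and in an integral surface $S\subset X$. In the limit we get
\begin{align*}
HA_1A_2\le K\omega A_1A_2,\quad HA_1S\le K\omega A_1S
\end{align*}
for all ample divisors $A_1,A_2$, and by continuity for all nef real classes. Since $\omega$ is nef, iteration gives $H^3\le K^3\omega^3$ and $H^2S\le K^2\omega^2S$. Thus $\omega$ is big, and the morphism given by (M1) contracts no surface.

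(ii) We claim that $\theta_B(\oO_C)\ge0$ for every one-dimensional subscheme $C$ with $\omega\cdot[C]=0$. Suppose not. Replace $\oO_C$ by its last HN factor for the slope $\theta_B(F)/(H\cdot[F])$. We may then assume that $\oO_C$ is slope semistable and that $c=-\theta_B(\oO_C)>0$. Let $E_N$ be given by Lemma~\ref{BN} for this $C$ and $c$.

Fix $N$, and compute phases with respect to $\sigma_{u+i\epsilon H}$. As $\epsilon\to0$, the phase of $\oO_C[-1]$ tends to $0$. The phase of $E_N$ has a positive limit, because $\omega\cdot[F_N]>0$. So $\phi(\oO_C[-1])<\phi(E_N)$ for small $\epsilon$.

Let $0\neq E'\subsetneq E_N$. If $E'$ is not contained in $I^{\oplus m}$, then $E_N/E'$ has phase one. If $E'\subset I^{\oplus m}$, then $E'$ is heavy, since $\Hom(\oO_X,I)=0$. Its image in $\oO_X^{\oplus m}$ is light. Thus $v(E')=v(Q[-1])$ for a non-zero subsheaf $Q\subset\oO_C^{\oplus m}$. Slope semistability now gives
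\begin{align*}
\phi(E')\le\phi(\oO_C[-1])<\phi(E_N).
\end{align*}
In both cases $\phi(E')\le\phi(E_N/E')$. Hence $E_N$ is semistable for all small $\epsilon$, and it is $\sigma$-semistable by (\ref{limit}). However
\begin{align*}
Z_{u,1}(E_N)=cm-\lfloor cm\rfloor+4Nu\cdot H^2=O(N),
\end{align*}
while $-[E_N]=m[C]+4NH^2$ grows like $N^2$. This contradicts (\ref{supp}) and proves the claim.

The claim applies to all $B'$ near $B$, so the inequality is strict. By (\ref{dual2}) it also applies to $-B$. Thus $|B\cdot[C]|<\chi(\oO_C)$, and the right hand side is $1$ for the subschemes in (ii).

(iii) Semistability was shown in the proof of (i). It implies that $Z_{u,1}(\oO_C(-1))=-B\cdot C$ is non-zero.
\end{proof}

\subsection{Normalized weak stability conditions}
\begin{thm}\label{thm:cov}
The space $\tO$ is the union of the closures of the chambers. The set $\Omega_X$ is open, and $\Pn\colon\tO\to\Omega_X$ is a Galois covering with group $G_X$.
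\end{thm}
\begin{proof}
\textit{Step 1: the closed chambers cover.}
Let $\sigma\in\tO$. Choose an open neighborhood $V$ which $\Pn$ identifies with a ball, and on which (\ref{supp}) holds with one constant $K$.

Apply Proposition~\ref{bdry} to the models of $X$. At any boundary point of any chamber, it gives a semistable object $E$ with $v(E)=(\beta,0)\neq0$, $\omega\cdot\beta=0$ and $|Z_1(E)|<1$. If the point lies in $V$, then $\lVert(\beta,0)\rVert\le K$. So inside $V$, the boundaries of all chambers lie on finitely many real hyperplanes $\omega\cdot\beta=0$. These cut $V$ into finitely many open convex \textit{cells}. A cell which meets a chamber is contained in it.

Let $V_1$ and $V_2$ be cells sharing a facet on $\omega\cdot\beta=0$. We claim that if $V_1$ lies in a chamber, then so does $V_2$. After applying a flop equivalence and renaming the model, we may assume $V_1\subset\uU_X$. Take a point $\tau$ of the facet whose $\omega$ is orthogonal only to those elements of $H_2$ that are proportional to $\beta$.

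If $\tau\in\uU_X$, then $V_2$ meets $\uU_X$. Otherwise Proposition~\ref{bdry} gives a small contraction $f$, which is primitive by the choice of $\tau$. The numbers $B\cdot C$ then all have the same sign, so $u=\Pn(\tau)\in{}^p\Omega_f$ for some $p$. By injectivity and (\ref{glue}),
\begin{align*}
\tau=(Z_u,{}^p\bB_f)\in{}^p\Phi_f(\overline{\uU}_{X^+}).
\end{align*}
The ample cones of $X$ and $X^+$ lie on opposite sides of $\beta^{\perp}$. So $V_2$ meets the chamber ${}^p\Phi_f(\uU_{X^+})$, and the claim follows.

Consequently, if $V$ meets one chamber, then each of its cells lies in a chamber, and $V$ is covered by closed chambers. The union of the closed chambers is therefore open and closed in $\tO$, and so equals $\tO$.

\textit{Step 2: the image.}
By (M2), (\ref{glue}) and Lemma~\ref{union}, the image of $\tO$ contains $\Omega_X$.

Conversely let $\sigma\in\tO$ and $u=\Pn(\sigma)$. By Step~1 and Proposition~\ref{bdry}(i) we have $\omega\in M(X)$. Choose $X'$ as in (M3). Since there are finitely many cells, one of them contains points over $A(X')_{\CC}$ arbitrarily close to $\sigma$. Ample cones of distinct models are disjoint, so this cell lies in a chamber of the form $\Phi(\uU_{X'})$. Thus $\sigma\in\Phi(\overline{\uU}_{X'})$.

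Write $\omega=f^{\ast}A$ on $X'$. By the choice of $X'$, the class $B$ is non-negative on the exceptional curves of $f$. Proposition~\ref{bdry}(ii) and (iii) then give $u\in{}^{-1}\Omega_f$. So the image equals $\Omega_X$, which is therefore open.

\textit{Step 3: the Galois group.}
The group $G_X$ permutes the chambers and commutes with $\Pn$. Take two points of one fiber, and the sections through them over a small ball. At a general point of the ball, the two sections lie in chambers $\Phi(\uU_{X'})$ and $\Psi(\uU_{X''})$. By (M2) we have $X'=X''$. Then $\Psi\Phi^{-1}\in G_X$ takes the first section to the second at that point, hence over the whole ball.

So $G_X$ is transitive on the fibers, and the preimage of a small ball is the union of the translates of one section. Any two translates are equal or disjoint. Thus $\Pn$ is a Galois covering.

Finally suppose that $g\in G_X$ fixes $\sigma_u$. Then $g$ preserves $\aA$ and acts trivially on $\Gamma$, so it takes skyscraper sheaves of points to skyscraper sheaves of points. By~\cite[Corollary~5.23]{Huy}, it is the composition of an automorphism of $X$ with tensoring by a line bundle. Since $g$ fixes $\oO_X$ and the general $\oO_x$, it is the identity.
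\end{proof}

\subsection{Non-normalized weak stability conditions}
By Lemma~\ref{local}(ii), the light semistable objects at every point of $\WSo$ are the $\oO_X^{\oplus r}[k]$. In particular $Z_0\neq0$ there. The next lemma, proved in Section~\ref{sec:tech}, says that the phase of $\oO_X$ can be rotated freely.

\begin{lem}\label{flow}
There is a holomorphic action $(s,\sigma)\mapsto s\ast\sigma$ of $\CC$ on $\WSo$ which takes $(Z_0,Z_1)$ to $(e^{i\pi s}Z_0,Z_1)$. The set of classes $v(E)$ of semistable objects is constant along its orbits.
\end{lem}

By uniqueness of path lifting, this action commutes with the usual $\CC$-action and with $G_X$.

In~\cite[Lemmas~2.8 and 2.11]{Toda} it is shown, with no assumption on $H^2$, that turning $Z_0$ once counterclockwise takes $\sigma_u$ to $\Phi_{\oO_X}(\sigma_u)$. Both $\Phi_{\oO_X}$ and $2\ast(-)$ commute with $\Pi$. As they agree at one point, we have
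\begin{align}\label{twist}
\Phi_{\oO_X}(\sigma)=2\ast\sigma\quad\mbox{for all }\sigma\in\WSo.
\end{align}
We also note that
\begin{align}\label{nonzero}
\Hom(\oO_x,\Phi_{\oO_X}^k(\oO_x))\neq0\quad\mbox{for }k\ge0.
\end{align}
Indeed, the cone of the natural morphism $\oO_x\to\Phi_{\oO_X}^k(\oO_x)$ lies in $\langle\oO_X\rangle_{\mathrm{tr}}$. Its cohomology sheaves are thus locally free, so it has no direct summand $\oO_x[1]$.

\begin{thm}\label{thm:main}
The following map is an isomorphism of complex manifolds:
\begin{align*}
\alpha\colon\CC\times\CC\times\tO\to\WSo,\quad(\lambda,s,\sigma)\mapsto\lambda\cdot(s\ast\sigma).
\end{align*}
\end{thm}
\begin{proof}
Let $\mathcal{N}\subset\WSo$ be the open subset where $Z_1(0,1)\neq0$. The action map
\begin{align*}
\CC^2\times(\Sigma\cap\WSo)\to\mathcal{N}
\end{align*}
is the pull-back of the universal covering of $(\CC^{\ast})^2$ along $(Z_0(1),Z_1(0,1))$. So $\alpha$ is a holomorphic covering onto a connected component $\mathcal{N}'$ of $\mathcal{N}$.

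Let $\sigma\in\tO$. By Theorem~\ref{thm:cov} it lies in a closed chamber, so $\oO_x$ is $\sigma$-semistable of phase $2$ for general $x\in X$. By Lemma~\ref{flow}, every point of $\mathcal{N}'$ then has a semistable object with $v=(0,1)$. Lemma~\ref{local}(i) shows that $Z_1(0,1)\neq0$ on the closure of $\mathcal{N}'$. Hence $\mathcal{N}'$ is open and closed in $\WSo$, and $\alpha$ is surjective.

For injectivity, suppose that $\lambda\cdot(s\ast\sigma)=\tau$ with $\sigma,\tau\in\tO$. Comparing $Z_1(0,1)$ gives $\lambda=2k$ with $k\in\ZZ$. On $\tO$ the object $\oO_X$ has central charge $i$ and phase $1/2$, so $s=\lambda$. Exchanging $\sigma$ and $\tau$ if necessary, we assume $k\ge0$.

Let $x$ be general. By (\ref{twist}), the object $\Phi_{\oO_X}^k(\oO_x)$ is $\tau$-semistable of phase $2-2k$. The object $\oO_x$ is $\tau$-semistable of phase $2$. Now (\ref{nonzero}) forces $k=0$.
\end{proof}

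Theorem~\ref{intro:main} follows from Theorem~\ref{thm:cov}, Theorem~\ref{thm:main} and (\ref{twist}).

\subsection{Bridgeland stability conditions on $\dD_X$}\label{sub:Br}
For $z\in\mathbb{H}^{\circ}$ and $u\in A(X)_{\CC}$, we put
\begin{align*}
\tau_{z,u}=(Z_{z,u},\aA),\quad Z_{z,u}(r,\beta,n)=rz+n-u\cdot\beta.
\end{align*}
On $\aA$, the function $\Imm Z_{z,u}$ is non-negative, takes finitely many values below any bound, and dominates a positive multiple of $r+\lVert(\beta,0)\rVert$. The HN property follows from (W1). The support property on $\Gamma$ follows from the last estimate, and implies local finiteness. So $\tau_{z,u}\in\Stab(\dD_X)$. These are the \textit{standard} stability conditions.

\begin{thm}\label{thm:Br}
Suppose that every small contraction of $X$ is an isomorphism. Then $(\lambda,z,u)\mapsto\lambda\cdot\tau_{z,u}$ is an isomorphism from $\CC\times\mathbb{H}^{\circ}\times A(X)_{\CC}$ onto a connected component $\mathcal{W}$ of $\Stab(\dD_X)$. The components $\Phi_{\oO_X}^k(\mathcal{W})$, $k\in\ZZ$, are pairwise distinct.
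\end{thm}
\begin{proof}
The parameter $\lambda$ is recovered continuously from the central charge and the phase of the semistable object $\oO_x$. With (W2) and (W3), this shows that the map is an open embedding. To see that its image $\mathcal{W}$ is closed, it is then enough to consider a limit $\tau$ of standard stability conditions. Let $Z_{z,u}$ be its central charge.

The proof of Proposition~\ref{bdry}(i) applies to $\tau$, so $\omega$ is ample by our assumption. As in (\ref{limit}), we have $\tau=\lim_{\epsilon\to+0}\tau_{z+i\epsilon,u}$. Since $\oO_X$ is semistable, $z\neq0$.

Suppose that $z$ is real. The involution (\ref{dual}) takes $\tau_{z',u'}$ to $\tau_{-\overline{z'},-\overline{u'}}$, so we may assume $z>0$. Apply Lemma~\ref{BN} with $I=\oO_X$ and $c=z$. The subobjects of $\oO_X^{\oplus m}$ are sums of copies of $\oO_X$, whose phase tends to $0$ with $\epsilon$. The phase of $E_N$ has a positive limit. By Lemma~\ref{BN}(ii), the object $E_N$ is semistable for small $\epsilon$, hence $\tau$-semistable. But $Z_{z,u}(E_N)=O(N)$, while $\rk E_N=\lfloor\delta N^2\rfloor$. This contradicts the support property. Hence $z\in\mathbb{H}^{\circ}$ and $\mathcal{W}$ is closed.

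On $\mathcal{W}$ we have $1<\phi(\oO_x)-\phi(\oO_X)<2$. Recall that $\Phi_{\oO_X}(\oO_X)=\oO_X[-2]$. At a point of $\mathcal{W}\cap\Phi_{\oO_X}^k(\mathcal{W})$ with $k>0$, we would have semistable objects with phases
\begin{align*}
\phi(\Phi_{\oO_X}^k(\oO_x))<\phi(\oO_X)-2k+2<\phi(\oO_x).
\end{align*}
This contradicts (\ref{nonzero}).
\end{proof}

\section{Examples}\label{sec:ex}
In Picard number two, Lemma~\ref{union} shows that $\Omega_X$ is a row of tube domains $A(X')_{\CC}$, with consecutive ones joined along the two convex sets ${}^{-1}\Omega_f$ and ${}^0\Omega_f$. So $\Omega_X$ is homotopy equivalent to a chain of circles, one for each flopping wall. By (\ref{glue}), the monodromy along the circle of a small contraction $f$ of $X$ is $T_f=\Phi_f\Phi_{f^+}$, up to inversion.

\subsection{A quintic containing a plane}
Let $X\subset\PP^1\times\PP^4$ be a general complete intersection of bidegrees $(1,1)$ and $(1,4)$, with hyperplane classes $H_1,H_2$. The class $H_1$ defines a K3 fibration. The class $H_2$ defines a small contraction $f$ of sixteen lines onto a quintic containing a plane.

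On the flop, this plane is a copy of $\PP^2$ of class $H_2-H_1$, and it is contracted by the nef class $4H_2-H_1$. Hence $M(X)$ is the open cone spanned by $H_1$ and $4H_2-H_1$, and
\begin{align*}
\Omega_X=\left\{aH_1+bH_2:
\begin{array}{l}\Imm b>0,\ \Imm(4a+b)>0,\\
a\notin(-\infty,-1]\cup\{0\}\cup[1,\infty)\end{array}\right\}.
\end{align*}
The functor $T_f$ shifts the sheaves $\oO_C(-1)$ on the exceptional curves by two, so it has infinite order. Thus $G_X\cong\ZZ$, the covering $\tO$ is universal, and $\WSo$ is contractible.

\subsection{A component which is not simply connected}
\begin{prop}
Let $X\subset\PP^4\times\PP^4$ be a general complete intersection of five divisors of bidegree $(1,1)$. Then $\WSo$ is not simply connected.
\end{prop}
\begin{proof}
The Picard number is two. The projections define small contractions $f_1,f_2$ onto nodal determinantal quintics, whose non-trivial fibers are lines. Connected curves of the form $(\{x\}\times\ell')\cup(\ell\times\{y\})$, with $\ell,\ell'$ lines, depend on $14$ parameters. Containing such a curve imposes $15$ conditions on the five equations. So the exceptional loci of $f_1$ and $f_2$ are disjoint.

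Each $T_{f_j}$ fixes the objects supported away from its exceptional locus, and preserves the category of objects supported on it. Hence the commutator of $T_{f_1}$ and $T_{f_2}$ fixes every $\oO_x$. It is the identity, as in Step~3 of Theorem~\ref{thm:cov}. The two corresponding circles generate a free subgroup of rank two in $\pi_1(\Omega_X)$. Therefore $\pi_1(\tO)=\ker(\pi_1(\Omega_X)\to G_X)$ is non-trivial.
\end{proof}

\subsection{Components without a light semistable object}
\begin{prop}
Suppose that $X$ contains a $(-1,-1)$-curve $C$, for example a line on a general quintic. Then some point of $\WS$ has no non-zero light semistable object. It lies in no translate of $\WSo$ by an autoequivalence compatible with $\Gamma_{\bullet}$.
\end{prop}
\begin{proof}
The twist $\Psi$ along the spherical object $\oO_C$ preserves $\dD_X$. It acts on $\Gamma$, and takes the class of $\oO_X$ to that of $\oO_X\oplus\oO_C$. Take $u\in A(X)_{\CC}$ and $z=u\cdot C-1\in\mathbb{H}^{\circ}$.

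The central charge $Z_{z,u}\circ\Psi$ of the Bridgeland stability condition $\Psi^{-1}(\tau_{z,u})$ vanishes on $\Gamma_0$. So it descends to a homomorphism $Z_1$ on $\Gamma/\Gamma_0$, and all non-zero semistable objects are heavy. With any choice of $Z_0$, the same slicing defines a point of $\WS$. The last assertion holds because $\oO_X$ is semistable on all of $\WSo$.
\end{proof}

\section{Some technical lemmas}\label{sec:tech}
\subsection{Proof of Lemma~\ref{heart}}
\begin{proof}
For $F\in{}^p\Per_{\le1}$, the sheaf $\mathbf{R}f_{\ast}F$ has dimension at most one. So $H^j(X,F)=0$ for $j\neq0,1$. With Serre duality this gives
\begin{align}\label{orth}
\Ext^{j}(\oO_X,F[-1])=\Ext^{j}(F[-1],\oO_X)=0,\quad j\le0.
\end{align}
Let $\sS$ consist of the objects $\oO_X^{\oplus r}\oplus F[-1]$. There are no negative Ext groups between them. By (\ref{orth}), a morphism in $\sS$ is a direct sum of a morphism of trivial bundles and a morphism in ${}^p\Per_{\le1}[-1]$. So its cone lies in $\sS[1]\star\sS$, where $\star$ denotes the class of extensions, with the subobject written first. It follows that
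\begin{align*}
\sS[j]\star\sS[k]\subset\sS[k]\star\sS[j],\quad j<k.
\end{align*}
Every object of $\dD_X$ is an iterated extension of shifts of objects of $\sS$, and we can now reorder the factors by decreasing shift. By~\cite[Lemma~3.2]{Br}, the category $\langle\sS\rangle_{\mathrm{ex}}={}^p\bB_f$ is a heart.

The rank is additive and non-negative on this heart, and vanishes exactly on ${}^p\Per_{\le1}[-1]$. So the latter is a Serre subcategory. A proper non-zero subobject of $\oO_X$ would either have rank zero or have a quotient $\oO_X/E'$ of rank zero, which (\ref{orth}) excludes. Finally every object is an iterated extension of noetherian objects by (P1), and so is noetherian.
\end{proof}

\subsection{Local finiteness}
\begin{lem}\label{finite}
Let $\pP$ be a slicing compatible with $Z$ and satisfying (\ref{supp}). If its light semistable objects are the $\oO_X^{\oplus r}[k]$, then it is locally finite.
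\end{lem}
\begin{proof}
Let $J$ be an open interval of length $1/2$. By (\ref{supp}), the number $|Z_1|$ is bounded below on heavy semistable objects. So there is a real linear form $\ell$ on $\CC$ with $\ell(Z_1(E))\ge1$ for every $E\in\pP(J)$ having a heavy HN factor. The other objects of $\pP(J)$ are sums of copies of a single shift $\oO_X[k]$.

In a strictly monotone chain of strict subobjects of a fixed object, only finitely many successive quotients can thus be heavy. If the chain were infinite, some object would have $\oO_X^{\oplus r}[k]$ as a subobject, or as a quotient, for unbounded $r$. This is impossible, as Hom spaces are finite dimensional.
\end{proof}

\subsection{Proof of Proposition~\ref{cons}}
\begin{proof}
Write $\bB={}^p\bB_f$ and $\omega=f^{\ast}A$. Put $d_\omega(E)=\Imm Z_{u,1}(E)=-\omega\cdot[E]$.

\textit{Step 1: the HN property.}
For $F\in{}^p\Per_{\le1}$, the number $\omega\cdot[F]$ is the $A$-degree of an effective cycle on $Y$. It vanishes only for $F\in{}^p\Per_0$, and then $\theta_B(F)>0$ unless $F=0$. So non-zero objects of $\bB$ have phases in $(0,1]$. The light objects are the iterated extensions of $\oO_X$, and these split since $H^1(X,\oO_X)=0$.

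Moreover $d_\omega$ takes finitely many values below any bound on $\bB$. In a descending chain, the rank and $d_\omega$ therefore become constant. From then on the successive quotients have phase one. By Lemma~\ref{heart} and (W1), HN filtrations exist.

\textit{Step 2: an estimate.}
Call $E\in\bB$ \textit{pure} if it has no non-zero subobject in ${}^p\Per_0[-1]$. Choose $K>0$ such that $K\omega-H$ is ample on the flop $X^+$. We claim that, for pure $E$,
\begin{align}\label{est}
-[E]\mbox{ is effective or zero, and }-H\cdot[E]\le Kd_\omega(E).
\end{align}

First let $E=F[-1]$ have rank zero. The subobject $\mathcal{H}^{-1}(F)[1]$ of $F$ lies in ${}^p\Per_0$, so it vanishes and $F$ is a sheaf. For the same reason $({}^p\Phi_f)^{-1}(F)$ is a sheaf on $X^+$. Thus $[F]$ is effective or zero on both models. Hence $(K\omega-H)\cdot[F]\ge0$, which is (\ref{est}).

For $E$ of positive rank we use induction on the rank. Let $E_0\subset E$ be the maximal subobject of rank zero; it is pure. The object $E/E_0$ has no non-zero subobject of rank zero. By the definition of $\bB$ there is then an exact sequence
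\begin{align*}
0\to\oO_X\to E/E_0\to E_1\to0.
\end{align*}
For $T\in{}^p\Per_0$ we have $\Ext^1(T[-1],\oO_X)=H^1(X,T)^{\vee}=0$. So a subobject $T[-1]\subset E_1$ lifts to $E/E_0$, and must vanish. Thus $E_1$ is pure of smaller rank. Since $[E]=[E_0]+[E_1]$, the claim follows.

\textit{Step 3: the support property.}
A semistable object of $\bB$ of phase less than one is pure. By (\ref{est}), its class $[E]$ is bounded by a constant multiple of $|Z_{u,1}(E)|$. The same then holds for $\chi(E)=Z_{u,1}(E)+u\cdot[E]$.

An object of phase one has $d_\omega(E)=0$. So $-v(E)$ is a non-negative combination of the finitely many classes in (P2), on each of which $Z_{u,1}$ is real and positive. This proves (\ref{supp}) in both cases. Local finiteness follows from Lemma~\ref{finite}.
\end{proof}

\subsection{Proof of Lemma~\ref{flow}}
\begin{proof}
By (W2), the vector field generating $(Z_0,Z_1)\mapsto Z^s=(e^{i\pi s}Z_0,Z_1)$ lifts to a holomorphic vector field on $\WSo$. It suffices to show that its flow through any point $\sigma=(Z,\pP)$ exists for $|\Ree s|<1/2$.

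Using the usual $\CC$-action, we may assume that $\oO_X\in\pP(1/2)$. Put $\cC=\pP((0,1])$ and $a=1/2+\Ree s$. The light objects of $\cC$ are the $\oO_X^{\oplus r}$, and they form a Serre subcategory. Since Hom spaces are finite dimensional, every object of $\cC$ has a maximal light subobject and a maximal light quotient. For $Z^s$, light objects have phase $a$, and heavy objects have the same phase as for $Z$. We show that $(Z^s,\cC)\in\WS$. Continuity in $s$ then follows from (W3).

For $E\in\cC$ and $0\le\phi\le1$, let $E_\phi\subset E$ be the part of its $\sigma$-HN filtration with phases greater than $\phi$. Heavy quotients of $E_\phi$ have phase $>\phi$, and heavy subobjects of $E/E_\phi$ have phase $\le\phi$. Both properties persist when $E_\phi$ is enlarged or shrunk by a light object, since the classes $v$ of these quotients and subobjects do not change. We define $E'_\phi\subset E$ as follows.
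\begin{itemize}
\item If $\phi<a$, it is the preimage of the maximal light subobject of $E/E_\phi$.
\item If $\phi\ge a$, it is the kernel of the map from $E_\phi$ to its maximal light quotient.
\end{itemize}
With respect to $Z^s$, every non-zero quotient of $E'_\phi$ now has phase $>\phi$, and every non-zero subobject of $E/E'_\phi$ has phase $\le\phi$.

In particular $\Hom(E'_\psi,E/E'_\phi)=0$ for $\psi\ge\phi$, so $E'_\phi$ decreases with $\phi$. By construction it is a right continuous step function with finitely many jumps, going from $E'_0=E$ to $E'_1=0$. At a jump $\phi$, consider $E'_{\phi-\epsilon}/E'_\phi$ for small $\epsilon>0$. Its non-zero subobjects have phase $\le\phi$, and its non-zero quotients have phase $\ge\phi$. So it is $Z^s$-semistable of phase $\phi$, and we have an HN filtration.

This factor has the same class $v$ as $E_{\phi-\epsilon}/E_\phi\in\pP(\phi)$. Taking $E$ itself to be $Z^s$-semistable, we see that $v(E)$ is the class of a $\sigma$-semistable object. This gives (\ref{supp}), and Lemma~\ref{finite} gives local finiteness. It also shows that the set of classes of semistable objects does not grow along the flow. As the flow is reversible, this set is constant.
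\end{proof}

\end{document}
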